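\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\ma}{\mathcal{A}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\minsupp}{minsupp}
\DeclareMathOperator{\maxsupp}{maxsupp}
\DeclareMathOperator{\Kr}{Kr}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Stabilized Krivine sets of Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

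\begin{abstract}
We show that for every non-empty closed set $F\subset[1,\infty]$ there is a
reflexive Banach space with a 1-unconditional basis such that, in each block
subspace, $\ell_p$ is block finitely representable if and only if $p\in F$.
If $F\subset(1,\infty)$, the space can be taken uniformly convex. This
determines all stabilized Krivine sets and answers a question of Beanland,
Freeman and Motakis.
\end{abstract}

\maketitle

\section*{Introduction}

A Banach space need not contain $c_0$ or any $\ell_p$ \cite{t,fj}. However, by
the theorem of J.-L.~Krivine \cite{k,l}, for every basic sequence there is
$p\in[1,\infty]$ such that the spaces $\ell_p^n$ are spanned, almost
isometrically, by its finite block sequences. The set of all such $p$ is called
the \emph{Krivine set} of the sequence. H.~Rosenthal \cite{r} showed that every
basic sequence has a block sequence whose Krivine set does not change on
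passing to further block sequences, and asked whether such a \emph{stabilized}
Krivine set must be a singleton. E.~Odell and Th.~Schlumprecht \cite{os} gave a
negative answer by constructing a space with stabilized Krivine set
$[1,\infty]$. Its convexifications give the intervals $[p,\infty]$. Later
K.~Beanland, D.~Freeman and P.~Motakis \cite{bfm} proved that a stabilized
Krivine set can be disconnected. They realized all finite sets, and all sets
consisting of an increasing sequence and its limit.

The description of all stabilized Krivine sets was left open in \cite{bfm},
where it is asked which closed sets occur, and in particular whether every
interval $[p_1,p_2]$ does. The question of superreflexivity of the examples is
raised there as well. To our knowledge no example was known whose stabilized
Krivine set is, for instance, a Cantor set or a decreasing sequence with its
limit.

We prove that there is no restriction beyond the obvious ones: a subset of
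$[1,\infty]$ is a stabilized Krivine set if and only if it is non-empty and
closed. It is the stabilized Krivine set of a uniformly convex space if and
only if, in addition, it is contained in $(1,\infty)$ (Cor.~\ref{char}). For a
closed set $F$ with at least two points we construct a reflexive space $X_F$
whose basis is $(\min F)$-convex and $(\max F)$-concave with constants 1.
Every block subspace of $X_F$ admits $\ell_p$ as a spreading model for all
$p\in F$, with a universal constant. For $p\notin F$ the spaces $\ell_p^n$ are
not uniformly spanned by block sequences (Th.~\ref{main}).

Part of our argument resembles the method used by A.~Pelczar-Barwacz \cite{p},
following \cite{aost,s}, to produce strictly singular operators. Its central
notion is \emph{strong domination}: one norm is much smaller than another on
all vectors which are small in a suitable family of seminorms. This is checked
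by splitting norming functionals into two parts, and is combined in \cite{p}
with a James-type blocking argument. We use an inequality of a similar shape to
exclude exponents. Prop.~\ref{upper} bounds the norm of a block sum by an
$\ell_\rho$-norm plus a sum of seminorms, and these seminorms in turn yield
lower estimates with an exponent from $F$. A blocking argument of the type used in \cite{p}
(our Lemma~\ref{block}) produces, in every block subspace, vectors on which the
seminorms are small.

The space is built by saturation under constraints. This technique is due to
Odell and Schlumprecht \cite{os,os2}, and was developed by S.A.~Argyros,
Beanland and Motakis \cite{am,abm}, from whom we take very fast growing
sequences and the idea of the index in Def.~\ref{index}. The concatenation of
functionals whose length is controlled by one fixed block vector comes from
\cite{bfm}. Three further ingredients allow us to treat all closed sets.
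Functionals with different exponents are combined in one operation, by means
of a Nakano modular \cite{n}. The exponent of a flat functional is encoded in
its length, so the exponents need not appear in a monotone order. Finally,
taking a concave hull of the norm gives uniform convexity.

Section~1 contains the notation and the definition of the space. In Section~2
we prove the domination inequality and exclude the exponents outside $F$. In
Section~3 we find the $\ell_p$ spreading models, and Section~4 contains the
main theorem with its consequences.

\section{Preliminaries}

All spaces are real. We write $(e_i)$ for the unit vector basis (u.v.b.) of
$c_{00}$, $Ex$ for the restriction of $x\in c_{00}$ to $E\subset\N$, and $x<y$
if $\maxsupp x<\minsupp y$. A \emph{block sequence} is a finite or infinite
sequence of non-zero vectors $x_1<x_2<\dots$, and a \emph{block subspace} is
the closed span of an infinite block sequence.

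For $p\in[1,\infty]$ we denote by $p'$ the conjugate exponent. If $p=\infty$,
then $\ell_p$ stands for $c_0$ and $(\sum t_i^p)^{1/p}$ for $\max t_i$. A
sequence $(x_i)$ is \emph{$C$-equivalent to the u.v.b.\ of $\ell_p$} (or of
$\ell_p^n$) if $C^{-1}\|a\|_p\le\|\sum a_ix_i\|\le C\|a\|_p$ for all finitely
supported $a=(a_i)$.

\begin{definition}
Let $Y$ be a space with a basis $(y_i)$. The \emph{Krivine set} $\Kr(Y)$
consists of all $p\in[1,\infty]$ such that for any $n\in\N$ and $\e>0$ some
block sequence of $(y_i)$ of length $n$ is $(1+\e)$-equivalent to the u.v.b.\
of $\ell_p^n$. We call $F$ the \emph{stabilized Krivine set} of $Y$ if
$\Kr(Z)=F$ for every block subspace $Z$ of $Y$.
\end{definition}

The set $\Kr(Y)$ is clearly closed. Krivine's theorem \cite{k,l} states that it
is non-empty.

A seminormalized block sequence $(x_k)$ \emph{generates the spreading model}
$(\tilde x_l)$ if for any scalars $a_1,\dots,a_N$ the norms
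$\|\sum_l a_lx_{k_l}\|$, $k_1<\dots<k_N$, converge to
$\|\sum_l a_l\tilde x_l\|$ as $k_1\to\infty$. Every seminormalized block
sequence has a subsequence generating a spreading model \cite{bs}.

\begin{fact}\label{sm}
If a block sequence in $Y$ generates a spreading model equivalent to the
u.v.b.\ of $\ell_q$, then $q\in\Kr(Y)$.
\end{fact}

\begin{proof}
The Krivine set of the spreading model is non-empty. It contains no $p\ne q$,
since all normalized block sequences of the spreading model are uniformly
equivalent to the u.v.b.\ of $\ell_q$. Finally, each finite block sequence of
the spreading model is reproduced almost isometrically by a block sequence in
$Y$.
\end{proof}

A seminorm $\Phi$ on $c_{00}$ is a \emph{lattice seminorm} if $|x|\le|y|$
implies $\Phi(x)\le\Phi(y)$. It is \emph{$b$-concave}, $1\le b\le\infty$, if
\[
\Big(\sum_r\Phi(x_r)^b\Big)^{1/b}\le\Phi\Big(\big(\sum_r|x_r|^b\big)^{1/b}\Big)
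\]
for all finite families $(x_r)$, and \emph{$b$-convex} if the reverse
inequality always holds. Thus our convexity and concavity constants are equal
to 1. If $\Phi$ is $b$-concave, so is $x\mapsto\Phi(Ex)$. By Minkowski's
inequality, if $\Phi_1,\dots,\Phi_n$ are $b$-concave and $1\le\rho\le b$, then
$(\sum_i\Phi_i^\rho)^{1/\rho}$ is $b$-concave.

By a \emph{functional} we mean an element $f\in c_{00}$ with coordinates in
$[0,1]$, and we write $f[x]=\sum_if(i)|x(i)|$. All families of functionals are
understood to contain $0$.

\begin{definition}\label{hull}
Let $1<b\le\infty$. The \emph{$b$-concave hull} of a family $\ma$ of
functionals is the lattice seminorm
\[
\|x\|_\ma=\sup\Big\{f[x]:\ f=\big(\sum_\sigma\lambda_\sigma
f_\sigma^{b'}\big)^{1/b'},\ f_\sigma\in\ma,\ \lambda_\sigma\ge0,\
\sum_\sigma\lambda_\sigma=1\Big\},
\]
where the sums are finite and the powers are taken coordinatewise.
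\end{definition}

\begin{fact}\label{fhull}
\begin{enumerate}
\item The seminorm $\|\cdot\|_\ma$ is $b$-concave.
\item If $\Phi$ is a $b$-concave lattice seminorm and $f[x]\le\Phi(x)$ for all
$f\in\ma$ and $x\in c_{00}$, then $\|\cdot\|_\ma\le\Phi$. In particular
$\|\cdot\|_{\ma_1\cup\ma_2}\le\|\cdot\|_{\ma_1}+\|\cdot\|_{\ma_2}$.
\item Let $E_1,\dots,E_k$ be disjoint sets, let the members of $\ma_l$ be
supported in $E_l$, and let $\gamma_l\ge0$. If $\sum_l\gamma_lf_l\in\ma$ for
every choice of $f_l\in\ma_l$, then
$\|x\|_\ma\ge\sum_l\gamma_l\|x\|_{\ma_l}$.
\end{enumerate}
\end{fact}

\begin{proof}
For $b=\infty$ we have $\|x\|_\ma=\sup_{f\in\ma}f[x]$ and all statements are
clear. Let $b<\infty$.

(1) If the $f_r$ are of the form allowed in Def.~\ref{hull} and $(\lambda_r)$
are convex coefficients, then $f=(\sum_r\lambda_rf_r^{b'})^{1/b'}$ is of this
form too. By H\"older's inequality in each coordinate,
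$\sum_r\lambda_r^{1/b'}f_r[x_r]\le f[(\sum_r|x_r|^b)^{1/b}]$. Take the
supremum over $(f_r)$ and $(\lambda_r)$.

(2) Let $f=(\sum_\sigma\lambda_\sigma f_\sigma^{b'})^{1/b'}$. Put
$x_\sigma=|x|(\lambda_\sigma f_\sigma^{b'}/f^{b'})^{1/b}$ on $\supp f$ and
$x_\sigma=0$ elsewhere. Then $\sum_\sigma x_\sigma^b\le|x|^b$ and
\[
f[x]=\sum_\sigma\lambda_\sigma^{1/b'}f_\sigma[x_\sigma]
\le\Big(\sum_\sigma\Phi(x_\sigma)^b\Big)^{1/b}\le\Phi(x).
\]

(3) Let $\varphi_l^{b'}=\sum_\sigma\lambda_{l,\sigma}f_{l,\sigma}^{b'}$ with
$f_{l,\sigma}\in\ma_l$. As the supports are disjoint,
$(\sum_l\gamma_l\varphi_l)^{b'}$ is the convex combination of the vectors
$(\sum_l\gamma_lf_{l,\sigma_l})^{b'}$ with coefficients
$\prod_l\lambda_{l,\sigma_l}$.
\end{proof}

If $\ma$ is closed under restrictions, then $x\mapsto\|Ex\|_\ma$ is the hull
of the members of $\ma$ supported in $E$. So in order to bound $\|Ex\|_\ma$ by
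a $b$-concave seminorm it suffices to test these members.

We now define the space. Until the end of Section~3 we fix a closed set
$F\subset[1,\infty]$ with
\[
\min F=1,\qquad b=\max F>1,
\]
and we put $\theta=1/4$. All hulls are taken with this $b$.

If $F$ has at least three points, fix $h\in F\cap(1,b)$ and let
$\kappa=1/h-1/b>0$. Choose integers $n_1<n_2<\dots$ such that
\begin{equation}\label{nj}
\sum_jn_j^{-1/h'}<\infty,\qquad n_j^{-\kappa}\sum_{i<j}n_i\to0,\qquad
n_jn_{j+1}^{-1/h'}\to0,
\end{equation}
and write $t_j=\sum_{i\ge j}n_i^{-1/h'}$. Choose also a sequence
$(q_j)\subset F$ such that every point of $F$ is the limit of a subsequence of
$(q_j)$. If $F=\{1,b\}$, put $h=1$ and omit rule (W3) below, together with all
statements about atoms of kind II.

We shall define a set $W$ of functionals, some of which are called
\emph{atoms}. An atom $g$ is a non-zero functional with three labels: a
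\emph{kind} (I or II), a \emph{size} $s(g)\in\N$ and an \emph{exponent}
$\tau(g)\in F$. One functional may occur with different labels. A sequence of
atoms $g_1<\dots<g_k$ is \emph{admissible} if
\[
k\le s(g_1)\quad\text{and}\quad s(g_{l+1})>(\maxsupp g_l)^2\ \text{ for }l<k.
\]
Scalars $c_1,\dots,c_k\in(0,1]$ are \emph{adapted} to this sequence if
\[
\sum_{l=1}^kc_l^{\,\tau(g_l)'}\le1,
\]
with the convention that $c^\infty=0$ for all $c\in[0,1]$.

\begin{definition}[The space $X$]
Let $W_0=\{0\}\cup\{e_i:i\in\N\}$, with no atoms. The set $W_{n+1}$ and its
atoms are obtained by adding to $W_n$ the following.
\begin{enumerate}
\item[(W1)] If $f_1<\dots<f_k$ are non-zero members of $W_n$ and $s$ is an
integer with $k\le s\le\minsupp f_1$, add $\theta s^{-1/b'}\sum_lf_l$. It is an
atom of kind I, size $s$ and exponent $h$.
\item[(W2)] If $(g_l)$ is an admissible sequence of atoms of $W_n$ and $(c_l)$
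is adapted to it, add $\theta\sum_lc_lg_l$.
\item[(W3)] If $(g_l)_{l=1}^k$ is an admissible sequence of atoms of $W_n$ of
kind I and $k\le n_j\le s(g_1)$, then $\theta n_j^{-1/h'}\sum_lg_l$, which is
added by (W2), is an atom of kind II, size $n_j$ and exponent $q_j$.
\end{enumerate}
Let $W=\bigcup_nW_n$, and let $X$ be the completion of $c_{00}$ under the norm
$\|\cdot\|=\|\cdot\|_W$.
\end{definition}

Every atom satisfies $s(g)\le\minsupp g$. Hence sizes increase along an
admissible sequence, and its non-empty subsequences are admissible. It follows
by induction that each $W_n$ is closed under restrictions to arbitrary sets,
and that a non-zero restriction of an atom is an atom with the same labels.
The u.v.b.\ is a normalized 1-unconditional basis of $X$. The norm is
$b$-concave, so for disjointly supported vectors we have
\begin{equation}\label{lowb}
\Big\|\sum_rx_r\Big\|\ge\Big(\sum_r\|x_r\|^b\Big)^{1/b}.
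\end{equation}

\begin{notation}
For $\rho\in[1,\infty]$, $d,m\in\N$ and $J\subset\N$ we denote the $b$-concave
hulls of four families as follows:
\begin{itemize}
\item $A^\rho_m$: the atoms of exponent $\le\rho$ and size $>m$;
\item $B_m$: the atoms of kind I and size $>m$;
\item $H_J$: the atoms of kind II and size $n_j$, $j\in J$;
\item $L^\rho_{d,m}$: the sums $\sum_{l=1}^kc_lg_l$, where $k\le d$, $(g_l)$ is
an admissible sequence of atoms of exponent $\le\rho$ and size $>m$, and
$(c_l)$ is adapted to it.
\end{itemize}
For $0\ne x\in c_{00}$ we abbreviate $B(x)=B_{\minsupp x}(x)$.
\end{notation}

All four families are closed under restrictions. By Fact~\ref{fhull}(2) we have
$L^\rho_{d,m}\le dA^\rho_m$.

\section{Domination and gaps in the Krivine set}

In this section we prove a lower and an upper estimate for block sums, in
terms of the same seminorms. Given a finite block sequence $(x_i)$ we write
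$m_i=\minsupp x_i$ and $d_i=\maxsupp x_i$.

\begin{lemma}\label{lower}
Let $x_1<\dots<x_M$ be a block sequence, $d_0$ an integer with $M\le d_0<m_1$,
and $\rho\in[1,\infty]$. Then
\[
\Big\|\sum_{i=1}^Mx_i\Big\|\ge\theta\,
\big\|\big(A^\rho_{d_{i-1}^2}(x_i)\big)_{i=1}^M\big\|_\rho
\quad\text{and}\quad
\Big\|\sum_{i=1}^Mx_i\Big\|\ge\theta\,
\big\|\big(L^\rho_{d_0,m_i^2}(x_i)\big)_{i=1}^M\big\|_\rho .
\]
\end{lemma}

\begin{proof}
Fix $\gamma_i\ge0$ with $\|(\gamma_i)\|_{\rho'}\le1$. In either case let
$\varphi_i$ be supported in $\supp x_i$ and belong to the family defining the
seminorm evaluated at $x_i$. By Fact~\ref{fhull}(3) it suffices to show that
$\theta\sum_i\gamma_i\varphi_i\in W$. Discard the zero terms.

Each $\varphi_i$ has the form $\sum_lc_{i,l}g_{i,l}$ with adapted coefficients;
in the first case it is a single atom with coefficient 1. Altogether there are
at most $Md_0\le d_0^2$ atoms, and the atoms of $\varphi_i$ have size greater
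than $d_{i-1}^2\ge d_0^2$. So all these atoms together form an admissible
sequence.

Their exponents $\tau$ satisfy $\tau'\ge\rho'$. If $\rho>1$, then
$(\gamma_ic_{i,l})^{\tau'}\le\gamma_i^{\rho'}c_{i,l}^{\tau'}$, and so the
coefficients $\gamma_ic_{i,l}$ are adapted. If $\rho=1$, then $\tau'=\infty$
for all the atoms, and any coefficients in $(0,1]$ are adapted. Now apply (W2).
\end{proof}

The next inequality is our counterpart of strong domination \cite[Section
3]{p}.

\begin{proposition}\label{upper}
Let $1<\rho<b$. For every block sequence $x_1<\dots<x_K$ we have
\[
\Big\|\sum_{i=1}^Kx_i\Big\|\le8\Big(\sum_{i=1}^K\|x_i\|^\rho\Big)^{1/\rho}
+\sum_{1\le i<k\le K}\Big(A^\rho_{d_i^2}(x_k)+L^\rho_{d_i,m_k^2}(x_k)\Big).
\]
\end{proposition}

\begin{proof}
Let $E_i=\supp x_i$ and $E=\bigcup_iE_i$. For $y\in c_{00}$ and an interval
$P\subset\{1,\dots,K\}$ put
\[
S(P)=\Big(\sum_{i\in P}\|E_iy\|^\rho\Big)^{1/\rho},\qquad
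R(P)=\sum_{\substack{i,k\in P\\ i<k}}
\Big(A^\rho_{d_i^2}(E_ky)+L^\rho_{d_i,m_k^2}(E_ky)\Big).
\]
As functions of $y$ these are $b$-concave lattice seminorms. For a non-zero
functional $f$ supported in $E$ let $P_f$ be the smallest interval containing
all $i$ such that $\supp f$ meets $E_i$. By Fact~\ref{fhull}(2) it is enough to
prove the following.

\begin{claim}
If $0\ne f\in W$ is supported in $E$, then $f[y]\le8S(P_f)+R(P_f)$.
\end{claim}

We use induction on $n$ with $f\in W_n$, the case $n=0$ being trivial. Let
$f=\theta\sum_lc_lg_l$ be given by (W1) or (W2), with $g_l\in W_{n-1}$. Write
$S=S(P_f)$, $R=R(P_f)$ and $i_0=\min P_f$. In the case (W1) call every $g_l$
\emph{high} and put $u_l=c_l^{b'}$. In the case (W2) put
$u_l=c_l^{\tau(g_l)'}$, and call $g_l$ \emph{high} if $\tau(g_l)>\rho$ and
\emph{low} otherwise. In both cases $\sum_lu_l\le1$, and $c_l^{\rho'}\le u_l$
for high $g_l$. We split the terms $\theta c_lg_l[y]$ into five groups.

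(a) \emph{High $g_l$ supported in one of the sets $E_i$.} Let $G_i$ be the set
of indices of those supported in $E_i$, and let
$\gamma_i=(\sum_{l\in G_i}u_l)^{1/\rho'}\le1$. We check that
\begin{equation}\label{inside}
\theta\sum_{l\in G_i}c_lg_l[y]\le\gamma_i\|E_iy\|.
\end{equation}
In the case (W1), by \eqref{lowb} and H\"older's inequality, the left side is
at most $(\sum_{G_i}u_l)^{1/b'}\|E_iy\|$, and $1/b'\ge1/\rho'$. In the case
(W2), since $\tau(g_l)'\le\rho'$, we have
$(c_l/\gamma_i)^{\tau(g_l)'}\le u_l\gamma_i^{-\rho'}$ for $l\in G_i$. Thus the
coefficients $(c_l/\gamma_i)_{l\in G_i}$ are adapted, which gives
\eqref{inside}. As $\sum_i\gamma_i^{\rho'}\le1$, this group contributes at most
$S$.

(b) \emph{The other high $g_l$.} Their intervals $P_{g_l}$ have at least two
elements, and the maximum of each is at most the minimum of the next. Hence an
index $i$ belongs to at most two of them, and a pair $i<k$ to at most one. By
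the inductive hypothesis and H\"older's inequality the contribution is at most
\[
8\theta\Big(\sum_lS(P_{g_l})^\rho\Big)^{1/\rho}+\theta\sum_lR(P_{g_l})
\le\theta(16S+R).
\]

(c) \emph{Low $g_l$ supported in $E_{i_0}$.} The corresponding part of $f$
belongs to $W$, so it contributes at most $\|E_{i_0}y\|\le S$.

(d) \emph{The first low $g_l$ not supported in $E_{i_0}$}, if there is one. By
the inductive hypothesis it contributes at most $\theta(8S+R)$.

(e) \emph{The remaining low $g_l$.} They follow an atom whose support reaches
beyond $d_{i_0}$. So they are supported after $E_{i_0}$ and have size greater
than $d_{i_0}^2$. By admissibility their number is at most
$s(g_1)\le\minsupp f\le d_{i_0}$. Fix $k\in P_f$, $k>i_0$, and consider those
of them whose supports meet $E_k$. The first one acts on $E_ky$ by at most
$A^\rho_{d_{i_0}^2}(E_ky)$. The others have size greater than $m_k^2$, so
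together, with the coefficients $c_l$, they act on $E_ky$ by at most
$L^\rho_{d_{i_0},m_k^2}(E_ky)$. Summing over $k$ we see that this group
contributes at most $\theta R$.

Altogether $f[y]\le(2+24\theta)S+3\theta R\le8S+R$.
\end{proof}

\begin{theorem}\label{gap}
Let $r\in[1,\infty]\setminus F$ and $C\ge1$. There is $K\in\N$ such that no
block sequence of length $K$ in $X$ is $C$-equivalent to the u.v.b.\ of
$\ell_r^K$.
\end{theorem}

\begin{proof}
For $r>b$ this follows from \eqref{lowb}. Let $1<r<b$. Since $F$ is closed,
$\alpha=\max(F\cap[1,r])$ is smaller than $r$, and there is $\rho\in(r,b)$ with
$F\cap(\alpha,\rho]=\emptyset$. Thus $A^\rho_m=A^\alpha_m$ and
$L^\rho_{d,m}=L^\alpha_{d,m}$. Choose $N$, put $\delta=N^{-2}$, and then choose
$M$, so that
\[
C^{-1}N^{1/r}>8CN^{1/\rho}+1,\qquad \theta\delta M^{1/\alpha}>CM^{1/r}.
\]

Suppose that $x_1<\dots<x_K$ is $C$-equivalent to the u.v.b.\ of $\ell_r^K$.
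Give a pair $M\le i<k\le K$ the colour 1 if $A^\alpha_{d_i^2}(x_k)>\delta$, the
colour 2 if this fails and $L^\alpha_{d_i,m_k^2}(x_k)>\delta$, and the colour 0
otherwise. If $K$ is large enough in terms of $M$ and $N$, Ramsey's theorem
gives a homogeneous set $i_0<i_1<\dots<i_{M+N}$.

If its colour is 0, then by Prop.~\ref{upper}
\[
C^{-1}N^{1/r}\le\Big\|\sum_{l=1}^Nx_{i_l}\Big\|\le8CN^{1/\rho}+N^2\delta,
\]
contrary to the choice of $N$.

Otherwise apply Lemma~\ref{lower}, with the exponent $\alpha$, to
$x_{i_1},\dots,x_{i_M}$, with $d_{i_0}\ge i_0\ge M$ in the role of $d_0$. For
the colour 1 use the first inequality and the pairs $(i_{l-1},i_l)$. For the
colour 2 use the second inequality and the pairs $(i_0,i_l)$. In both cases
\[
CM^{1/r}\ge\Big\|\sum_{l=1}^Mx_{i_l}\Big\|\ge\theta\delta M^{1/\alpha},
\]
contrary to the choice of $M$.
\end{proof}

The same two estimates describe spreading models, by means of the following
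variant of the $\alpha$-index of \cite{am}.

\begin{definition}\label{index}
For a bounded block sequence $(x_k)$ and $\rho\in[1,\infty]$ let
\[
\ind_\rho(x_k)=\lim_{m\to\infty}\limsup_{k\to\infty}A^\rho_m(x_k).
\]
\end{definition}

\begin{corollary}\label{spread}
Let $(x_k)$ be a seminormalized block sequence with $\|x_k\|\le D$, generating
a spreading model $(\tilde x_l)$. Let $a\in c_{00}$.
\begin{enumerate}
\item If $1<\rho<b$ and $\ind_\rho(x_k)=0$, then
$\|\sum_la_l\tilde x_l\|\le8D\|a\|_\rho$.
\item If $\rho\in[1,\infty]$ and $\liminf_kA^\rho_m(x_k)\ge\delta$ for every
$m$, then $\|\sum_la_l\tilde x_l\|\ge\theta\delta\|a\|_\rho$.
\end{enumerate}
\end{corollary}

\begin{proof}
We may assume that $a=(a_1,\dots,a_N)$ has non-zero entries. We consider the
block sequence $(a_lx_{k_l})_{l=1}^N$, where $k_1<\dots<k_N$ are chosen one
after another, each sufficiently large.

(1) Let $\e>0$. There is $m$ such that $A^\rho_m(x_k)<\e$ for all large $k$.
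Moreover, for each fixed $d$,
\[
L^\rho_{d,(\minsupp x_k)^2}(x_k)\le d\,A^\rho_{\minsupp x_k}(x_k)\to0 .
\]
So the second sum in Prop.~\ref{upper} can be made arbitrarily small.

(2) Apply the first inequality of Lemma~\ref{lower} with $d_0=N$.
\end{proof}

\section{Spreading models in block subspaces}

The aim of this section is the following result.

\begin{theorem}\label{present}
For every $q\in F$, every block subspace of $X$ contains a block sequence
generating a spreading model $1096$-equivalent to the u.v.b.\ of $\ell_q$.
\end{theorem}

The proof has three steps. We first find sequences on which the atoms of large
size and of exponent not too close to $b$ are negligible. Their
$\ell_b$-averages generate $\ell_h$ as a spreading model. Finally, an
$\ell_h$-average of $n_j$ of the latter vectors is normed, up to a constant,
by the atoms of kind II and size $n_j$, while all other atoms of large size
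are small on it. We begin with estimates on the action of atoms.

\begin{lemma}\label{atoms}
Let $x=x_1+\dots+x_N$, where $x_1<\dots<x_N$ is a block sequence, and let
$d_i=\maxsupp x_i$. Then for all $m\ge N$ and $j\in\N$
\begin{align}
B_m(x)&\le\Big(\sum_i\|x_i\|^b\Big)^{1/b},\label{B}\\
H_{\{j\}}(x)&\le n_j^{-1/h'}\|x\|+n_jB(x),\label{H1}\\
H_{[j,\infty)}(x)&\le\Big(\sum_i\|x_i\|^b\Big)^{1/b}
+n_j^{-1/h'}\sum_i\|x_i\|+\sum_{i\ge2}d_{i-1}B(x_i).\label{H2}
\end{align}
\end{lemma}

\begin{proof}
Let $E_i=\supp x_i$, $m_i=\min E_i$ and $E=\bigcup_iE_i$. In each case we bound
$g[y]$, for an arbitrary $y\in c_{00}$ and an atom $g$ supported in $E$, by a
$b$-concave seminorm of $y$. The inequalities then follow from
Fact~\ref{fhull}(2).

Let $g=\theta s^{-1/b'}\sum_{l=1}^kf_l$ be of kind I, with $s>m$. Let $k_i$ be
the number of $f_l$ whose supports meet $E_i$. Both families are successive,
so $\sum_ik_i\le k+N\le2s$. By \eqref{lowb} and H\"older's inequality
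\[
g[y]\le\theta s^{-1/b'}\sum_ik_i^{1/b'}\|E_iy\|
\le2\theta\Big(\sum_i\|E_iy\|^b\Big)^{1/b},
\]
which gives \eqref{B}.

Let $g=\theta n_j^{-1/h'}\sum_{l=1}^kg_l$ be of kind II. The atoms $g_l$,
$l\ge2$, are of kind I and of size greater than $m_1$. Hence
$g[y]\le n_j^{-1/h'}\|y\|+n_jB_{m_1}(y)$, which gives \eqref{H1}.

Finally let $g=\theta n^{-1/h'}\sum_{l=1}^kg_l$ be of kind II with size
$n\ge n_j$, and let $E_{i_0}$ be the first set meeting its support. Then
$k\le d_{i_0}$ and $g[E_{i_0}y]\le(\sum_i\|E_iy\|^b)^{1/b}$. For $i>i_0$, all
the $g_l$ whose supports meet $E_i$, except possibly the first, have size
greater than $m_i$. Therefore
\[
g[E_iy]\le n_j^{-1/h'}\|E_iy\|+d_{i-1}B_{m_i}(E_iy),
\]
and \eqref{H2} follows.
\end{proof}

Call a bounded block sequence $(x_k)$ \emph{$B$-null} if
$\lim_m\limsup_kB_m(x_k)=0$, and \emph{$H$-null} if
$\lim_j\limsup_kH_{[j,\infty)}(x_k)=0$. A sequence with both properties has
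$\ind_\rho=0$ for all $\rho$. Conversely, if $\ind_\rho(x_k)=0$ for some
$\rho\ge h$, then $(x_k)$ is $B$-null. For a $B$-null sequence and a fixed
$N\ge1$ the triangle inequality gives
\begin{equation}\label{far}
B(x_{k_1}+\dots+x_{k_N})\to0\quad\text{as }k_1\to\infty,\quad k_1<\dots<k_N .
\end{equation}

\begin{lemma}\label{block}
Let $h<\rho<b$. Every block subspace of $X$ contains a normalized block
sequence with $\ind_\rho=0$.
\end{lemma}

\begin{proof}
It suffices to prove the following, and to apply it at most twice.

\begin{claim}
A normalized block sequence $(x_k)$ with $\ind_\rho(x_k)>0$ has a normalized
$B$-null block sequence. If $(x_k)$ is itself $B$-null, the new sequence can be
chosen to be $H$-null as well.
\end{claim}

Passing to a subsequence we assume that $(x_k)$ generates a spreading model
$(\tilde x_l)$ and that $A^\rho_k(x_k)\ge\delta>0$ for all $k$. By
Cor.~\ref{spread}(2) the function $\phi(n)=\|\sum_{l\le n}\tilde x_l\|$
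satisfies $\phi(n)\ge\theta\delta n^{1/\rho}$. Fix $\sigma\in(\rho,b)$ and put
$\eta=1/\sigma-1/b>0$. The sequence $\phi(2^t)2^{-t/\sigma}$ tends to infinity,
so it exceeds all its earlier values infinitely often. That is, for infinitely
many $t$,
\begin{equation}\label{record}
\phi(2^{t-u})\le2^{-u/\sigma}\phi(2^t),\qquad u=0,\dots,t .
\end{equation}

Fix such a $t$ and let $N=2^t$, $z=x_{k_1}+\dots+x_{k_N}$ and $y=z/\|z\|$. Here
$k_1<\dots<k_N$, and $k_1$ is so large that the sum of any $n$ of these vectors
has norm between $\phi(n)/2$ and $2\phi(n)$. In particular
$\|z\|\ge N^{1/\sigma}/2$, by \eqref{record} with $u=t$. Splitting $z$ into
$2^u$ successive sums of equal length, we get from \eqref{B} and
\eqref{record}
\begin{equation}\label{yB}
B_{2^u}(y)\le4\cdot2^{-u\eta},\qquad u=0,\dots,t .
\end{equation}

Suppose now that $(x_k)$ is $B$-null. Pick $j_1$ with $Nn_{j_1}^{-1/h'}\le1$.
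By \eqref{far} we can choose $k_1,\dots,k_N$ one after another so that, in
addition,
\[
B(z)\sum_{j<j_1}n_j\le1,\qquad
\sum_{l\ge2}(\maxsupp x_{k_{l-1}})\,B(x_{k_l})\le1 .
\]
Then $H_{[j_1,\infty)}(z)\le N^{1/b}+2$ by \eqref{H2}. For $j_0<j_1$ we have
$H_{[j_0,j_1)}(z)\le t_{j_0}\|z\|+1$ by \eqref{H1}. Hence for every $j_0$
\begin{equation}\label{yH}
H_{[j_0,\infty)}(y)\le t_{j_0}+2(N^{1/b}+3)N^{-1/\sigma}\le t_{j_0}+8N^{-\eta}.
\end{equation}

Choose successive vectors $y$ of this form, with $t\to\infty$. By \eqref{yB}
they form a $B$-null sequence, which in the second case is $H$-null by
\eqref{yH}.
\end{proof}

\begin{lemma}\label{hub}
Every block subspace of $X$ contains a block sequence $(v_k)$ generating a
spreading model $(\tilde v_l)$ and such that
\begin{enumerate}
\item $1\le\|v_k\|\le17$, $B_k(v_k)\ge\theta$ and $B(v_k)\to0$;
\item $\theta^2\|a\|_h\le\|\sum_la_l\tilde v_l\|\le136\|a\|_h$ for all
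$a\in c_{00}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct $v_k$, supported after $v_{k-1}$. Let $N=k+1$ and choose
$\rho\in(h,b)$ with $N^{1/\rho-1/b}\le2$. By Lemma~\ref{block} the subspace
contains a normalized block sequence $(u_i)$ with $\ind_\rho(u_i)=0$, which we
may assume to generate a spreading model. Put
\[
v_k=N^{-1/b}(u_{i_1}+\dots+u_{i_N}),\qquad N\le i_1<\dots<i_N,
\]
with $i_1$ large. By \eqref{lowb} and Cor.~\ref{spread}(1) we can ensure that
$1\le\|v_k\|\le17$. Rule (W1) with $s=N$ and Fact~\ref{fhull}(3) give
\[
B_k(v_k)\ge\theta N^{-1/b'}\sum_{l=1}^NN^{-1/b}\|u_{i_l}\|=\theta .
\]
The sequence $(u_i)$ is $B$-null, so by \eqref{far} we can also ensure that
$B(v_k)\le1/N$. This gives (1).

If $h>1$ we impose one more condition. Let $J=\{j:q_j\le h\}$. Since
$\ind_\rho(u_i)=0$, there is $j_1$ such that
$H_{J\cap[j_1,\infty)}(u_i)\le N^{-2}$ for all large $i$. Take $i_1$ so large
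that this holds for $i\ge i_1$ and that $B(v_k)\sum_{j<j_1}n_j\le1/N$. Then by
\eqref{H1}, for every $j_0$,
\begin{equation}\label{vH}
H_{J\cap[j_0,\infty)}(v_k)\le17t_{j_0}+\frac2{k+1}.
\end{equation}

Pass to a subsequence of $(v_k)$ generating a spreading model; this preserves
(1) and \eqref{vH}. As $A^h_m\ge B_m$, the lower bound in (2) follows from
Cor.~\ref{spread}(2). If $h=1$, the upper bound is the triangle inequality. Let
$h>1$ and $1<\rho_0<h$. All atoms of exponent at most $\rho_0$ are of kind II,
so $\ind_{\rho_0}(v_k)=0$ by \eqref{vH}. By Cor.~\ref{spread}(1),
$\|\sum_la_l\tilde v_l\|\le136\|a\|_{\rho_0}$, and we let $\rho_0\to h$.
\end{proof}

\begin{proof}[Proof of Th.~\ref{present}]
Suppose first that $F=\{1,b\}$. The case $q=1$ is Lemma~\ref{hub}. By
Lemma~\ref{block} the subspace contains a normalized $B$-null block sequence
generating a spreading model. There are no atoms of kind II, so this sequence
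has $\ind_\rho=0$ for all $\rho$. By Cor.~\ref{spread}(1), with $\rho\to b$,
and by \eqref{lowb}, its spreading model is 8-equivalent to the u.v.b.\ of
$\ell_b$.

Now let $F$ have at least three points, and take $(v_k)$ from
Lemma~\ref{hub}. We define successive vectors $w_j$, $j\in\N$, by
\[
w_j=n^{-1/h}(v_{k_1}+\dots+v_{k_n}),\qquad n=n_j .
\]
The indices $n\le k_1<\dots<k_n$ depend on $j$ and are chosen one after another
so that
\begin{itemize}
\item $\|\sum_{l\in G}v_{k_l}\|\le137(\#G)^{1/h}$ for all
$G\subset\{1,\dots,n\}$;
\item $k_{l+1}\ge(\maxsupp v_{k_l})^2$ for $l<n$;
\item $\sum_{l\ge2}(\maxsupp v_{k_{l-1}})\,B(v_{k_l})\le1$.
\end{itemize}
Thus $\|w_j\|\le137$. Any atoms of kind I of size greater than $k_l$, supported
in $\supp v_{k_l}$, at most one for each $l$, form an admissible sequence to
which (W3) applies with $n_j$. So by Fact~\ref{fhull}(3)
\begin{equation}\label{own}
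\|w_j\|\ge H_{\{j\}}(w_j)\ge\theta n^{-1/h'}\sum_{l=1}^nn^{-1/h}B_{k_l}(v_{k_l})
\ge\theta^2 .
\end{equation}

We estimate the other atoms. For $m\le n$ split $w_j$ into $m$ successive sums,
each with at most $2n/m$ terms. By \eqref{B},
\[
B_m(w_j)\le m^{1/b}\cdot137(2/m)^{1/h}\le274m^{-\kappa}.
\]
So $(w_j)$ is $B$-null. Since $\minsupp w_j\ge n$, we also get
$B(w_j)\le274n_j^{-\kappa}$. Therefore by \eqref{H1}, for $j_0<j$,
\[
H_{[j_0,j)}(w_j)\le137t_{j_0}+274n_j^{-\kappa}\sum_{i<j}n_i .
\]
Finally, by \eqref{H2},
\[
H_{[j+1,\infty)}(w_j)\le17n_j^{-\kappa}+17n_jn_{j+1}^{-1/h'}+n_j^{-1/h}.
\]
In view of \eqref{nj} these estimates give
\begin{equation}\label{other}
\lim_{m\to\infty}\limsup_{j\to\infty}
\Big(B_m(w_j)+H_{[m,\infty)\setminus\{j\}}(w_j)\Big)=0 .
\end{equation}

Given $q\in F$, choose $j(1)<j(2)<\dots$ such that $q_{j(k)}\to q$ and
$(w_{j(k)})$ generates a spreading model $(\tilde w_l)$.

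If $1<\rho<q$, then $q_{j(k)}>\rho$ for large $k$, and so
$\ind_\rho(w_{j(k)})=0$ by \eqref{other}. By Cor.~\ref{spread}(1),
$\|\sum_la_l\tilde w_l\|\le1096\|a\|_\rho$. Letting $\rho\to q$ we obtain the
same bound with $\|a\|_q$. For $q=1$ this bound follows from the triangle
inequality.

If $\rho>q$, or if $\rho=q=\infty$, then $q_{j(k)}\le\rho$ for large $k$. By
\eqref{own}, $\liminf_kA^\rho_m(w_{j(k)})\ge\theta^2$ for all $m$. By
Cor.~\ref{spread}(2), $\|\sum_la_l\tilde w_l\|\ge\theta^3\|a\|_\rho$, and again
we let $\rho\to q$. As $\theta^3=1/64$, the proof is complete.
\end{proof}

\section{Stabilized Krivine sets}

We now remove the assumption $\min F=1$ and collect the consequences.

\begin{theorem}\label{main}
Let $F\subset[1,\infty]$ be a closed set with at least two points. There is a
reflexive Banach space $X_F$ with a normalized 1-unconditional basis, whose
norm is $(\min F)$-convex and $(\max F)$-concave, such that
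\begin{enumerate}
\item for every $p\in F$, every block subspace of $X_F$ contains a block
sequence generating a spreading model $1096$-equivalent to the u.v.b.\ of
$\ell_p$;
\item for every $p\in[1,\infty]\setminus F$ and $C\ge1$ there is $K\in\N$ such
that no block sequence of length $K$ in $X_F$ is $C$-equivalent to the u.v.b.\
of $\ell_p^K$.
\end{enumerate}
In particular $F$ is the stabilized Krivine set of $X_F$.
\end{theorem}

\begin{proof}
Let $p_0=\min F<\infty$, and let $X$ be the space constructed above for the set
$\{p/p_0:p\in F\}$. Let $X_F$ be the $p_0$-convexification of $X$ \cite{fj},
that is, the completion of $c_{00}$ under the norm
$\|x\|_F=\||x|^{p_0}\|^{1/p_0}$. This norm is $p_0$-convex and
$(\max F)$-concave. For every block sequence $(y_i)$ we have
\[
\Big\|\sum_ia_iy_i\Big\|_F=\Big\|\sum_i|a_i|^{p_0}|y_i|^{p_0}\Big\|^{1/p_0}.
\]
Thus, up to signs, block sequences of $(y_i)$ in $X_F$ correspond to block
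sequences of $(|y_i|^{p_0})$ in $X$. Under this correspondence $C$-equivalence
to the u.v.b.\ of $\ell_p$ in $X_F$ becomes $C^{p_0}$-equivalence to the
u.v.b.\ of $\ell_{p/p_0}$ in $X$. So (1) and (2) follow from
Th.~\ref{present} and Th.~\ref{gap}. By Fact~\ref{sm}, $\Kr(Y)=F$ for every
block subspace $Y$.

As $F$ is not a singleton, no block sequence in $X_F$ is equivalent to the
u.v.b.\ of $c_0$ or $\ell_1$. The basis is unconditional, so $X_F$ is reflexive
by James' theorem \cite[Section 1.c]{lt1}.
\end{proof}

\begin{corollary}\label{char}
Let $F\subset[1,\infty]$.
\begin{enumerate}
\item $F$ is the stabilized Krivine set of a Banach space with a basis if and
only if it is non-empty and closed.
\item $F$ is the stabilized Krivine set of a uniformly convex Banach space with
a basis if and only if it is a non-empty compact subset of $(1,\infty)$.
\end{enumerate}
In both cases the space can be chosen reflexive, with a 1-unconditional basis.
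\end{corollary}

\begin{proof}
Krivine sets are non-empty and closed, and a uniformly convex space does not
contain $\ell_1^n$ or $\ell_\infty^n$ uniformly. Hence the conditions are
necessary.

For $F=\{p\}$ take $\ell_p$ if $1<p<\infty$, the Tsirelson space $T$ of
\cite{fj} if $p=1$, and its dual if $p=\infty$. In $T$ and $T^*$ the last $n$
vectors of any normalized block sequence of length $2n$ are 2-equivalent to the
u.v.b.\ of $\ell_1^n$ and $\ell_\infty^n$ respectively, which determines their
Krivine sets.

For all other $F$ take $X_F$. If $F\subset(1,\infty)$, then its norm is
$p$-convex and $q$-concave with constants 1 for $p=\min\{\min F,2\}>1$ and
$q=\max\{\max F,2\}<\infty$ \cite[Prop.~1.d.5]{lt2}. A Banach lattice with
these properties is uniformly convex \cite[Th.~1.f.1]{lt2}.
\end{proof}

\begin{corollary}
Let $F\subset[1,\infty]$ be a closed set with at least two points, and let $Y$
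be an infinite-dimensional closed subspace of $X_F$. Then $Y$ contains a
seminormalized weakly null sequence generating a spreading model equivalent to
the u.v.b.\ of $\ell_p$ if and only if $p\in F$.
\end{corollary}

\begin{proof}
The space $Y$ contains a basic sequence equivalent to a block sequence of the
basis. Hence the sequences given by Th.~\ref{main}(1) can be transferred to
$Y$, and they are weakly null by reflexivity. Conversely, a seminormalized
weakly null sequence has a subsequence equivalent to a block sequence, so
Th.~\ref{main}(2) applies.
\end{proof}

\begin{remark}
The variable exponent in (W2) is needed in the second inequality of
Lemma~\ref{lower}. When $F$ is infinite, the functionals found on different
blocks may involve different exponents, all of them below the given gap. No
pigeonhole argument makes these exponents equal, and closeness is not enough
because the number of atoms is unbounded. The modular condition lets us
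concatenate such functionals without loss.
\end{remark}

\begin{remark}
Th.~\ref{main}(2) concerns successive vectors only. We do not address the
question, also raised in \cite{bfm}, whether one can prescribe in the same way
the exponents $p>2$ for which $\ell_p$ is finitely representable in every
subspace, with no reference to a basis. Nor do we decide whether the particular
spaces constructed in \cite{bfm} are superreflexive.
\end{remark}

\end{document}
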